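\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\ff}[2]{{#1}^{\underline{#2}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title[A Short Proof of the Zero Temperature Hard Edge Limit]{A Short Proof of the Hard Edge Limit of the Zero Temperature Laguerre $\beta$-Corners Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lerner-Brecher showed that, at zero temperature, the smallest points of the Laguerre $\beta$-corners process fluctuate asymptotically as a Gaussian process whose covariance is an integral of Bessel functions. We give a short, elementary and self-contained proof. We linearize the recursion that links the characteristic polynomials of consecutive levels. One Christoffel--Darboux identity then gives the covariance between any two levels as a single sum of products of Laguerre polynomials, and the hard edge limit is taken term by term in their power series.
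\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $X_k$ consist of the first $k$ columns of a matrix with $N$ rows and independent standard real, complex or quaternionic Gaussian entries ($\beta=1,2,4$). The nonzero eigenvalues $\lambda^k=(\lambda_{1,k}>\dots>\lambda_{N\wedge k,k})$ of $X_kX_k^*$ interlace as $k$ grows:
\begin{equation}\label{eq:interlace}
\lambda_{1,k+1}>\lambda_{1,k}>\lambda_{2,k+1}>\lambda_{2,k}>\dots>0 .
\end{equation}
Write $\Delta(x)=\prod_{i<j}(x_i-x_j)$. For $n\ge N$, the joint density of $\lambda^1,\dots,\lambda^n$ on the set \eqref{eq:interlace} is proportional to
\begin{equation}\label{eq:density}
\Delta(\lambda^n)\prod_{i=1}^N\lambda_{i,N}^{\frac\beta2-1}e^{-\frac\beta2\lambda_{i,n}}\;
\prod_{k=1}^{n-1}\Bigg[\Delta(\lambda^k)^{2-\beta}\prod_{a=1}^{N\wedge k}\prod_{b=1}^{N\wedge(k+1)}|\lambda_{a,k}-\lambda_{b,k+1}|^{\frac\beta2-1}\Bigg];
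\end{equation}
see \cite[Section 2]{LB}. For arbitrary $\beta>0$ this formula defines the \emph{Laguerre $\beta$-corners process}. In the zero temperature limit $\beta\to\infty$, each level freezes at the roots of a Laguerre polynomial, with Gaussian fluctuations of size $\beta^{-1/2}$. This paper concerns those fluctuations near the hard edge $0$ when $N$ is large.

\subsection{The Main Result}
Let $l_{1,k}>\dots>l_{N\wedge k,k}$ be the positive roots of the Laguerre polynomial
\begin{equation}\label{eq:laguerre}
L_k^{(N-k)}(z)=\sum_{j=0}^k\binom Nj\frac{(-z)^{k-j}}{(k-j)!},
\end{equation}
and put $\lambda_{i,k}=l_{i,k}=0$ for $i>N\wedge k$. For $s\ge0$, let $j_{a,s}$ be the $a$-th positive zero of the Bessel function $J_s$. For $s<0$, put $j_{a,s}=j_{a+s,-s}$ if $a>-s$, and $j_{-s,s}=0$. We prove the main theorem of \cite{LB}.

\begin{theorem}[{\cite[Theorem 1]{LB}}]\label{thm:main}
Let $\lambda^1,\dots,\lambda^n$ have density proportional to \eqref{eq:density}, where $n-N\to\infty$ as $N\to\infty$. There is a centered Gaussian process $\{\zeta_{a,s}: a,s\in\Z,\ a\ge\max(-s,1)\}$ such that, in finite dimensional distributions,
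\[
\lim_{N\to\infty}\lim_{\beta\to\infty}N\sqrt\beta\,\big(\lambda_{N+1-s-a,N-s}-l_{N+1-s-a,N-s}\big)=\zeta_{a,s}.
\]
Its covariance is
\begin{equation}\label{eq:main}
\cov(\zeta_{a,s},\zeta_{b,t})=\frac{j_{a,s}j_{b,t}}2\int_0^1\frac{J_s(j_{a,s}\sqrt{1-y})}{J_s'(j_{a,s})}\,\frac{J_t(j_{b,t}\sqrt{1-y})}{J_t'(j_{b,t})}\,\frac{(1-y)^{|s-t|/2}}{y}\,dy .
\end{equation}
\end{theorem}

In the degenerate case $a=-s$, the variable under the limit is identically zero and $j_{a,s}=0$. The right side of \eqref{eq:main} is then read as $0$, and likewise if $b=-t$. The secondary result of \cite{LB}, a polymer representation of $\zeta$, is not treated here.

\subsection{Related Literature}
The proof in \cite{LB} adapts the method of Gorin and Kleptsyn \cite{GK} for the Gaussian corners process. It expands the density about its maximum, as in \cite{GM}, and represents the fluctuations through a random walk on roots of Laguerre polynomials. The walk is diagonalized by dual orthogonal polynomials, and the covariance of the top level is taken from Andraus, Hermann and Voit \cite{AHV}. The asymptotics of the dual polynomials come from steepest descent for a double integral near an essential singularity, followed by a differential equation that identifies the limit. The single level case was studied by Andraus \cite{And21} and by Hermann and Voit \cite{HV}, also through dual polynomials; \cite{HV} analyzes their recurrence with Gronwall's lemma.

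Several of our ingredients are known. Lemma \ref{lem:step} is due to Forrester and Rains \cite{FR}, following Anderson \cite{And91}. The recursion \eqref{eq:chain} appears in \cite[Section 2.1]{LB} for $k\ge N$ and $\beta=1,2,4$, where it serves to derive the density. Similar chains are used for Gaussian corners in \cite{NV,LS}. That a random rank one update acts on average as $1-\partial_z$ on the characteristic polynomial is familiar from \cite{MSS}. Dumitriu and Edelman \cite{DE} obtained single level fluctuations at $\beta=\infty$ by first order perturbation of a matrix model, and Nakano, Trinh and Wang \cite{NTW} study the freezing of Dyson Brownian motion through the coefficients of its characteristic polynomial. Lemmas \ref{lem:CD} and \ref{lem:MH} are versions of the classical Christoffel--Darboux and Mehler--Heine formulas \cite{Sze}. We prove everything we use from this list. What we have not seen before is the linearization of \eqref{eq:chain} and its closed solution, Proposition \ref{prop:cov}.

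\subsection{Our Methods}
We follow the fluctuations of the characteristic polynomial and pass to its roots only at the end. Section \ref{sec:chain} generates all levels, below and above $N$, from one recursion driven by independent Gamma variables. As $\beta\to\infty$ this recursion becomes linear, and its linear part is the constant coefficient operator $1-\partial_z$, which simply shifts an index of the Laguerre polynomials. Nothing needs to be diagonalized, and Section \ref{sec:cov} finds the covariance by induction. In Section \ref{sec:edge}, the Laguerre series converge termwise to Bessel series and the covariance becomes a Riemann sum for \eqref{eq:main}.

Beyond textbook probability and complex analysis, we use only Cauchy's determinant and the basic properties of $J_\nu$ for $\nu\in\Z$: its power series, the relation $J_{-\nu}=(-1)^\nu J_\nu$, and the simplicity of its positive zeros. Throughout, $\theta=\beta/2$, $\partial=\partial_z$, $\ff{x}{m}=x(x-1)\cdots(x-m+1)$, and $1/r!=0$ for negative integers $r$.

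\section{The Laguerre $\beta$-Corners Process as a Markov Chain}\label{sec:chain}

\subsection{A Recursion for Characteristic Polynomials}
Let $w_{i,k}$, for $1\le i\le N$ and $k\ge0$, be independent Gamma variables with density proportional to $w^{\theta-1}e^{-\theta w}$. They have mean $1$ and variance $2/\beta$. Define monic polynomials of degree $N$ by
\begin{equation}\label{eq:chain}
p_0(z)=z^N,\qquad p_{k+1}(z)=p_k(z)\Bigg(1-\sum_{i=1}^N\frac{w_{i,k}}{z-\lambda_{i,k}}\Bigg),
\end{equation}
where $\lambda_{1,k}\ge\dots\ge\lambda_{N,k}$ are the roots of $p_k$. We first check that these roots are real and form the corners process.

\begin{lemma}\label{lem:step}
Fix $x_1>\dots>x_d$. The identity
\begin{equation}\label{eq:pf}
1-\sum_{i=1}^d\frac{u_i}{z-x_i}=\prod_{i=1}^d\frac{z-\mu_i}{z-x_i}
\end{equation}
defines a bijection between $u\in(0,\infty)^d$ and those $\mu$ with $\mu_1>x_1>\dots>\mu_d>x_d$. If the $u_i$ are independent with densities proportional to $u^{\theta_i-1}e^{-\theta u}$, $\theta_i>0$, then $\mu$ has density
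\[
c\,\Delta(\mu)\prod_{i<j}(x_i-x_j)^{1-\theta_i-\theta_j}\prod_{i,j}|x_i-\mu_j|^{\theta_i-1}\prod_ie^{-\theta(\mu_i-x_i)},
\]
where $c$ does not depend on $x$.
\end{lemma}

\begin{proof}
For positive $u$, the left side of \eqref{eq:pf} increases from $-\infty$ to $1$ on $(x_1,\infty)$, and from $-\infty$ to $+\infty$ between consecutive poles. So its $d$ zeros interlace with $x$ as stated. Conversely, given interlacing $\mu$, partial fractions give \eqref{eq:pf} with
\[
u_i=-\frac{\prod_j(x_i-\mu_j)}{\prod_{j\ne i}(x_i-x_j)}>0 .
\]
Comparing coefficients of $1/z$ at infinity gives $\sum_i u_i=\sum_i(\mu_i-x_i)$. Since $\partial u_i/\partial\mu_j=u_i/(\mu_j-x_i)$, Cauchy's determinant shows that the Jacobian has absolute value
\[
\prod_iu_i\cdot\frac{\Delta(x)\Delta(\mu)}{\prod_{i,j}|x_i-\mu_j|}=\frac{\Delta(\mu)}{\Delta(x)} .
\]
Now change variables in the density $c\prod_iu_i^{\theta_i-1}e^{-\theta u_i}$.
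\end{proof}

\begin{proposition}\label{prop:chain}
For any positive values of the $w_{i,k}$, the polynomial $p_k$ has $N\wedge k$ simple positive roots $\lambda^k$, and its other roots are $0$. For the Gamma variables above and $n\ge N$, the array $(\lambda^1,\dots,\lambda^n)$ has density proportional to \eqref{eq:density} on the set \eqref{eq:interlace}.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:step} inductively, with $\mu=\lambda^{k+1}$. For $k\ge N$, take $x=\lambda^k$ and all $\theta_i=\theta$. For $k<N$, the $N-k$ terms of \eqref{eq:chain} with a pole at $0$ merge into one, and their weights add up to a Gamma variable of shape $(N-k)\theta$. So take $x=(\lambda^k,0)$, $\theta_1=\dots=\theta_k=\theta$ and $\theta_{k+1}=(N-k)\theta$. This proves the first claim and \eqref{eq:interlace}. It also shows that $(\lambda^k)$ is a Markov chain whose transition density is a constant multiple of
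\[
\Delta(\lambda^{k+1})\,\Delta(\lambda^k)^{1-\beta}\prod_{a=1}^{N\wedge k}\prod_{b=1}^{N\wedge(k+1)}|\lambda_{a,k}-\lambda_{b,k+1}|^{\theta-1}\prod_{i=1}^Ne^{-\theta(\lambda_{i,k+1}-\lambda_{i,k})},
\]
with an extra factor $\rho_{k+1}/\rho_k$ when $k<N$, where $\rho_k=\prod_{i=1}^k\lambda_{i,k}^{(N-k+1)\theta-1}$. In the product over $0\le k<n$, the exponentials and the factors $\rho_{k+1}/\rho_k$ telescope, leaving \eqref{eq:density}.
\end{proof}

\subsection{Zero Temperature Limit}
For integers $M,k\ge0$ define
\begin{equation}\label{eq:P}
P_{M,k}(z)=(1-\partial)^kz^M=\sum_{j=0}^{M\wedge k}(-1)^j\,\frac{\ff Mj\,\ff kj}{j!}\,z^{M-j}.
\end{equation}
If every $w_{i,k}$ equals $1$, then \eqref{eq:chain} reads $p_{k+1}=(1-\partial)p_k$, so $p_k=P_{N,k}$. Comparing \eqref{eq:P} with \eqref{eq:laguerre} gives $P_{N,k}(z)=(-1)^kk!\,z^{N-k}L_k^{(N-k)}(z)$. By Proposition \ref{prop:chain}, therefore, $P_{N,k}(z)=\prod_{i=1}^N(z-l_{i,k})$, and the positive roots are simple.

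Let $g_{i,k}$ be independent centered Gaussians of variance $2$, and define random polynomials by
\begin{equation}\label{eq:linear}
q_0=0,\qquad q_{k+1}(z)=(1-\partial)q_k(z)-\sum_{i=1}^Ng_{i,k}\frac{P_{N,k}(z)}{z-l_{i,k}} .
\end{equation}

\begin{proposition}\label{prop:freeze}
Fix $N$ and $n$. As $\beta\to\infty$, jointly in distribution over $k\le n$ and $i\le N\wedge k$,
\[
\sqrt\beta\,(\lambda_{i,k}-l_{i,k})\longrightarrow\xi_{i,k}:=-\frac{q_k(l_{i,k})}{P_{N,k}'(l_{i,k})}.
\]
The $\xi_{i,k}$ are linear in the $g$'s, so they are centered and jointly Gaussian.
\end{proposition}

\begin{proof}
By the central limit theorem for Gamma laws, the variables $g^\beta_{i,k}=\sqrt\beta\,(w_{i,k}-1)$ converge jointly in distribution to the $g_{i,k}$. By Skorokhod's representation we may assume that, along any given sequence $\beta\to\infty$, they converge almost surely. Put $q_k^\beta=\sqrt\beta\,(p_k-P_{N,k})$. Then $q_0^\beta=0$, and \eqref{eq:chain} is equivalent to
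\[
q^\beta_{k+1}(z)=(1-\partial)q^\beta_k(z)-\sum_{i=1}^Ng^\beta_{i,k}\prod_{j\ne i}(z-\lambda_{j,k}).
\]
Suppose that $q_k^\beta\to q_k$ coefficientwise. Then $p_k\to P_{N,k}$, so $\lambda_{j,k}\to l_{j,k}$ for all $j$ by continuity of roots, and hence $q^\beta_{k+1}\to q_{k+1}$. By induction these limits hold for all $k$. Finally, the equation $p_k(\lambda_{i,k})=0$ says that
\[
\sqrt\beta\,(\lambda_{i,k}-l_{i,k})\prod_{j\ne i}(\lambda_{i,k}-l_{j,k})=-q_k^\beta(\lambda_{i,k}).
\]
The right side tends to $-q_k(l_{i,k})$. The product tends to $P_{N,k}'(l_{i,k})$, which is nonzero for $i\le N\wedge k$.
\end{proof}

\section{Covariances and Laguerre Polynomials}\label{sec:cov}

\subsection{A Christoffel--Darboux Identity}
The following identity computes the covariance of the noise in \eqref{eq:linear}.

\begin{lemma}\label{lem:CD}
For all $k\ge0$,
\[
\sum_{i=1}^N\frac{P_{N,k}(z_1)}{z_1-l_{i,k}}\,\frac{P_{N,k}(z_2)}{z_2-l_{i,k}}
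=\sum_{m=1}^{N\wedge(k+1)}\ff Nm\,\ff k{m-1}\,P_{N-m,k+1-m}(z_1)\,P_{N-m,k+1-m}(z_2).
\]
\end{lemma}

\begin{proof}
For a polynomial $F$, set
\[
B[F]=\frac{F(z_1)F'(z_2)-F'(z_1)F(z_2)}{z_1-z_2}.
\]
The expansion $P_{N,k}'/P_{N,k}=\sum_i(z-l_{i,k})^{-1}$ shows that the left side of the lemma is $B[P_{N,k}]$. For $M,k\ge1$, write $R=P_{M-1,k}$ and $S=P_{M-1,k-1}$. The definition \eqref{eq:P} and the rule $(1-\partial)^k(zF)=z(1-\partial)^kF-k(1-\partial)^{k-1}F$ give
\[
P_{M,k}=zR-kS,\qquad P_{M,k}'=MR,\qquad R=S-S'.
\]
Substituting these into $B$,
\begin{align*}
B[P_{M,k}]&=MR(z_1)R(z_2)+Mk\,\frac{R(z_1)S(z_2)-S(z_1)R(z_2)}{z_1-z_2}\\
&=MP_{M-1,k}(z_1)P_{M-1,k}(z_2)+Mk\,B[P_{M-1,k-1}].
\end{align*}
For $k=0$ the same formula holds without the last term, and for $M=0$ we have $B[1]=0$. Iterating from $M=N$ proves the lemma.
\end{proof}

\subsection{Covariance of Two Levels}

\begin{proposition}\label{prop:cov}
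For all $k\ge h\ge0$,
\begin{equation}\label{eq:cov}
\E\big[q_k(z_1)q_h(z_2)\big]=2\sum_{m=1}^{N\wedge h}\frac{\ff Nm\,\ff hm}{m}\,P_{N-m,k-m}(z_1)\,P_{N-m,h-m}(z_2).
\end{equation}
\end{proposition}

\begin{proof}
First let $h=k$, and use induction on $k$. Both sides vanish for $k=0$. The $g_{i,k}$ are independent of $q_k$, so \eqref{eq:linear} gives
\[
\E\big[q_{k+1}(z_1)q_{k+1}(z_2)\big]=(1-\partial_{z_1})(1-\partial_{z_2})\,\E\big[q_k(z_1)q_k(z_2)\big]+2\sum_{i=1}^N\frac{P_{N,k}(z_1)}{z_1-l_{i,k}}\,\frac{P_{N,k}(z_2)}{z_2-l_{i,k}}.
\]
The operator $1-\partial$ turns $P_{N-m,k-m}$ into $P_{N-m,k+1-m}$. By the induction hypothesis and Lemma \ref{lem:CD}, the right side is thus a combination of the products $P_{N-m,k+1-m}(z_1)P_{N-m,k+1-m}(z_2)$, $1\le m\le N\wedge(k+1)$, with coefficients
\[
2\,\ff Nm\bigg(\frac{\ff km}{m}+\ff k{m-1}\bigg)=2\,\frac{\ff Nm\,\ff{(k+1)}m}{m}.
\]
This completes the induction.

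For $k>h$, the difference $q_k-(1-\partial)^{k-h}q_h$ is centered and independent of $q_h$, by \eqref{eq:linear}. So \eqref{eq:cov} follows by applying $(1-\partial_{z_1})^{k-h}$ to the formula for $\E[q_h(z_1)q_h(z_2)]$.
\end{proof}

\begin{remark}
Although we do not need it, the link with \cite{AHV,LB} is as follows. At a positive root $l$ of $P_{N,k}$, the dual polynomials of \cite[Section 3.4]{LB} satisfy
\[
l\,Q^{(k)}_{m-1}(l)=\ff Nm\,\ff km\,P_{N-m,k-m}(l)/P_{N,k}'(l),
\]
since both sides obey the same three-term recurrence in $m$ with the same initial values. This is an instance of the duality of de Boor and Saff \cite{BS}. It explains why ordinary Laguerre polynomials suffice for the asymptotics.
\end{remark}

\section{Hard Edge Limit}\label{sec:edge}

\subsection{Asymptotics of Laguerre Polynomials}
For $\nu\in\Z$ and $K,z,x\in\C$, define
\[
\Phi_\nu(K,z)=\sum_{i\ge0}\frac{\ff Ki\,(-z)^i}{i!\,(i+\nu)!},\qquad
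G_\nu(x)=\sum_{i\ge0}\frac{(-x)^i}{i!\,(i+\nu)!}=x^{-\nu/2}J_\nu(2\sqrt x).
\]
We write $\Phi_\nu'$ for the derivative in $z$. Let $k=N-s$ and $0\le m\le N\wedge k$. Substituting $j=k-m-i$, or $j=N-m-i$, in the sum \eqref{eq:P} for $P_{N-m,k-m}$ gives two formulas, both valid for either sign of $s$:
\begin{align}
\ff Nm\,P_{N-m,k-m}(z)&=(-1)^{k-m}\,N!\;z^s\,\Phi_s(k-m,z),\label{eq:first}\\
\ff km\,P_{N-m,k-m}(z)&=(-1)^{N-m}\,k!\;\Phi_{-s}(N-m,z).\label{eq:second}
\end{align}
In particular, $P_{N,k}$, $\Phi_s(k,\cdot)$ and $\Phi_{-s}(N,\cdot)$ have the same positive zeros.

\begin{lemma}\label{lem:MH}
Fix integers $\nu$, $c$ and $r\ge1$, and put $K=N-c$. Let $z_N$ be the $r$-th smallest positive zero of $\Phi_\nu(K,\cdot)$, and let $\gamma$ be that of $J_\nu$. Define the entire functions
\[
f_N(y)=N\,\frac{\Phi_\nu(K-Ny,z_N)}{\Phi_\nu'(K,z_N)},\qquad
f(y)=\frac\gamma2\,(1-y)^{-\nu/2}\,\frac{J_\nu(\gamma\sqrt{1-y})}{J_\nu'(\gamma)} .
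\]
As $N\to\infty$, we have $f_N(y)\to f(y)$ and $f_N(y)/y\to f(y)/y$ uniformly on $|y|\le1$. The function $f(y)/y$ is entire.
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{eq:MH}
\Phi_\nu(Nu,x/N)\longrightarrow G_\nu(ux)\qquad\text{locally uniformly in }(u,x)\in\C^2 .
\end{equation}
Indeed, let $|u|,|x|\le A$. For each $i$ we have $\ff{(Nu)}i/N^i\to u^i$ uniformly, and
\[
\big|\ff{(Nu)}i\big|/N^i\le(A+i)^i\le i!\,e^{A+i}.
\]
The $i$-th term of the series is therefore at most $e^A(eA)^i/(i+\nu)!$ in modulus. This bound is summable, which proves \eqref{eq:MH}.

Taking $u=K/N\to1$, we see that $\Phi_\nu(K,x/N)\to G_\nu(x)$ locally uniformly, and so the $x$-derivatives converge too. For large $N$, both functions vanish at $0$ to order exactly $\max(0,-\nu)$. Both are real on the real line, and the positive zeros of $G_\nu$ are simple. Hurwitz's theorem then shows that $z_N$ exists for large $N$ and that $Nz_N\to\gamma^2/4$. Consequently, locally uniformly in $y\in\C$,
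\begin{align*}
\Phi_\nu(K-Ny,z_N)&\longrightarrow G_\nu\big((1-y)\gamma^2/4\big)=(\gamma/2)^{-\nu}(1-y)^{-\nu/2}J_\nu(\gamma\sqrt{1-y}),\\
N^{-1}\Phi_\nu'(K,z_N)&\longrightarrow G_\nu'(\gamma^2/4)=(\gamma/2)^{-\nu-1}J_\nu'(\gamma)\ne0 .
\end{align*}
Dividing gives $f_N\to f$. Finally, $f_N(0)=f(0)=0$, so $f_N(y)/y$ and $f(y)/y$ are entire. Their difference tends to $0$ uniformly on $|y|=1$, and hence on $|y|\le1$ by the maximum principle.
\end{proof}

\subsection{Proof of the Main Result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Any finite set of levels $N-s$ lies between $1$ and $n$ once $N$ is large. The degenerate indices $a=-s$ contribute only zero variables, so we discard them. By Propositions \ref{prop:chain} and \ref{prop:freeze}, the limit as $\beta\to\infty$ is the centered Gaussian family $N\xi_{N+1-s-a,N-s}$. It suffices to show that its covariances converge to \eqref{eq:main}. The limiting kernel is then positive semidefinite, so it defines a centered Gaussian process $\zeta$, and the finite dimensional distributions converge to those of $\zeta$.

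By symmetry, assume $s\le t$. Put
\[
k=N-s,\qquad h=N-t,\qquad l=l_{k+1-a,k},\qquad \tilde l=l_{h+1-b,h}.
\]
Then $l$ is the $r$-th smallest positive root of $P_{N,k}$ with $r=a+\min(s,0)$, and $j_{a,s}$ is the $r$-th positive zero of $J_{\pm s}$. The same holds for $\tilde l$ and $j_{b,t}$, with $\tilde r=b+\min(t,0)$. Since $k\ge h$, Propositions \ref{prop:freeze} and \ref{prop:cov} give
\begin{align*}
\cov(\xi_{k+1-a,k},\xi_{h+1-b,h})
&=\sum_{m=1}^{N\wedge h}\frac2m\cdot\frac{\ff Nm\,P_{N-m,k-m}(l)}{P_{N,k}'(l)}\cdot\frac{\ff hm\,P_{N-m,h-m}(\tilde l)}{P_{N,h}'(\tilde l)}\\
&=\sum_{m=1}^{N\wedge h}\frac2m\cdot\frac{\Phi_s(k-m,l)}{\Phi_s'(k,l)}\cdot\frac{\Phi_{-t}(N-m,\tilde l)}{\Phi_{-t}'(N,\tilde l)} .
\end{align*}
In the second line we used \eqref{eq:first} for the first ratio and \eqref{eq:second} for the second. The denominators come from differentiating the case $m=0$ at a root, and the two signs $(-1)^m$ cancel.

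Let $f_N,f$ be the functions of Lemma \ref{lem:MH} with parameters $(s,s,r)$, and let $\tilde f_N,\tilde f$ be those with parameters $(-t,0,\tilde r)$. The last display becomes
\[
N^2\cov(\xi_{k+1-a,k},\xi_{h+1-b,h})=\frac2N\sum_{m=1}^{N\wedge h}\frac{f_N(m/N)}{m/N}\,\tilde f_N(m/N).
\]
By the lemma, $f_N(y)\tilde f_N(y)/y$ converges uniformly on $[0,1]$ to the continuous function $f(y)\tilde f(y)/y$. Since $N-|t|\le N\wedge h\le N$, these Riemann sums converge to
\[
2\int_0^1f(y)\tilde f(y)\,\frac{dy}y
=\frac{j_{a,s}j_{b,t}}2\int_0^1\frac{J_s(j_{a,s}\sqrt{1-y})}{J_s'(j_{a,s})}\,\frac{J_{-t}(j_{b,t}\sqrt{1-y})}{J_{-t}'(j_{b,t})}\,\frac{(1-y)^{(t-s)/2}}y\,dy .
\]
As $J_{-t}=(-1)^tJ_t$ and $t-s=|s-t|$, this is \eqref{eq:main}.
\end{proof}

\end{document}
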